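\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{opq}{Question}

\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\paa}{\mathsf{par}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ev}{ev}
\newcommand*{\C}{\mathbb C}
\newcommand*{\hh}{\mathcal H}
\newcommand*{\kk}{\mathcal K}
\newcommand*{\ee}{\mathcal E}
\newcommand*{\mm}{\mathcal M}
\newcommand*{\dom}[1]{\mathcal D(#1)}
\newcommand*{\is}[2]{\langle#1,#2\rangle}
\newcommand*{\ff}{\boldsymbol f}
\newcommand*{\NN}[1]{\ensuremath{(\mathrm N_{#1})}}
\newcommand*{\slam}{S_{\boldsymbol\lambda}}
\newcommand*{\tcal}{\mathscr T}
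\renewcommand*{\le}{\leqslant}
\renewcommand*{\ge}{\geqslant}

\begin{document}
\title[An intrinsic criterion for subnormality]{An intrinsic criterion for subnormality of arbitrary densely defined operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that a densely defined Hilbert space operator $S$ is subnormal if and only if it satisfies a sequence of conditions \NN n, $n\ge1$, which are linear inequalities in $\is fg$, $\is{Sf}g$ and $\is{Sf}{Sg}$. Equivalently, $S$ agrees with a normal operator of finite rank on each finite dimensional subspace of its domain. Nothing is assumed about the domain of $S^2$. Each of \NN2 and \NN3 is equivalent to hyponormality, whereas for every $n\ge3$ there is a weighted shift on a directed tree, with square of trivial domain, which satisfies \NN n but not \NN{n+1}.
\end{abstract}
\maketitle

\section{Introduction}
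In \cite{JJS}, Jab{\l}o\'nski, Jung and Stochel constructed hyponormal weighted shifts on directed trees whose squares have trivial domain. They left open whether such a shift can be subnormal, and they named the obstacle: no general criterion for subnormality was available for operators with few $C^\infty$-vectors. A subnormal example was later found in \cite{BJJS3}, by means of a sufficient condition designed for composition operators \cite{BJJS2}. The obstacle itself remained (see the introductions to \cite{BJJS2,BJJS4}). The characterizations that apply to all densely defined operators, due to Bishop \cite{Bis}, Foia\c s \cite{Foi} and Szafraniec (see \cite{Sz}), ask for a semispectral measure or an equivalent family of scalar measures. The Halmos--Bram inequalities \cite{Bram} refer to the operator alone, but they need an invariant domain, and even then they do not imply subnormality \cite{Sch}. For operators with invariant domain, a necessary and sufficient system of inequalities was given by Cicho\'n, Stochel and Szafraniec \cite[Theorem 21]{CSS}. It involves all powers of the operator, and so it is of no help when the square has trivial domain.

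One is thus led to ask the following.
\begin{opq}
Can subnormality of an arbitrary densely defined operator $S$ be characterized by inequalities which involve only the vectors $f$ and $Sf$, where $f$ runs over the domain $\dom S$ of $S$?
\end{opq}
We show that it can. Let $\mathscr Q_n$ be the set of all functions
\begin{equation}\label{Q}
Q(z)=A+zB+\bar zB^*+|z|^2C,\qquad z\in\C,
\end{equation}
where $A=A^*$, $B$ and $C=C^*$ are $n\times n$ matrices, such that $Q(z)$ is positive semidefinite for every $z$. We say that $S$ satisfies \NN n if
\begin{equation}\label{Nn}
Q_S[\ff]:=\sum_{i,j=1}^n\Big(A_{ji}\is{f_i}{f_j}+2\re\big(B_{ji}\is{Sf_i}{f_j}\big)+C_{ji}\is{Sf_i}{Sf_j}\Big)\ge0
\end{equation}
for all $Q\in\mathscr Q_n$ and $\ff=(f_1,\dots,f_n)\in\dom S^n$. Theorem \ref{main} states that $S$ is subnormal if and only if it satisfies \NN n for all $n$, and that this happens exactly when $S$ agrees with a finite rank normal operator on each finite dimensional subspace of $\dom S$. Hence in \cite[Theorem 21]{CSS} both the invariance of the domain and all powers beyond the first can be dropped. Theorem \ref{tuple} is the version for several operators, and Corollary \ref{weights} characterizes all subnormal weighted shifts on directed trees by inequalities for their weights.

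We then determine all implications between the conditions \NN n. The first of them is void, while \NN2 and \NN3 both express hyponormality (Theorem \ref{hypo}). From there on, each condition is strictly stronger than the preceding one. This is so among bounded weighted shifts on directed trees (Theorem \ref{strict}), and also among the shifts with $\dom{S^2}=\{0\}$ studied in \cite{JJS} (Theorem \ref{trivial}). In particular, no bound can be imposed on $n$ in the criterion.

Several ideas come from earlier work. The compactness argument in Theorem \ref{main} is in the spirit of Bishop's theorem \cite{Bis} that bounded subnormal operators form the strong closure of the normal ones. Lemma \ref{dual} is the duality between separable states and positive maps \cite{HHH}, whose relation to normal completions of matrices is known \cite{Wor,Woe}. From this point of view, \NN n is a relative of the $n$-entanglement breaking property of \cite{CMW}. The implication \NN2$\Rightarrow$\NN3 rests on a theorem of Woronowicz \cite{Wor}. Changing the weights at the start of a shift, as we do in Section \ref{s5}, is how Curto \cite{Cur} separated the classes of $k$-hyponormal operators.

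\section{Preliminaries}
Hilbert spaces are complex and inner products are linear in the first variable. A densely defined operator $S$ in $\hh$ is \emph{subnormal} if $S\subseteq N$ for a normal operator $N$ in some Hilbert space $\kk\supseteq\hh$. It is \emph{hyponormal} if $\dom S\subseteq\dom{S^*}$ and $\|S^*g\|\le\|Sg\|$ for $g\in\dom S$, or equivalently if
\begin{equation}\label{hyp}
|\is{Sf}g|\le\|f\|\,\|Sg\|,\qquad f,g\in\dom S.
\end{equation}
It is \emph{formally normal} if in addition $\|S^*g\|=\|Sg\|$ for $g\in\dom S$. We write $M_n$ for the $n\times n$ complex matrices, and let scalar matrices act on columns of vectors of $\hh$ in the usual way.

Condition \NN n makes sense for any operator. It follows from \NN{n+1}, it is inherited by restrictions and orthogonal sums, and it need only be checked on a core.

Let $\mathscr C_n$ be the convex cone of finite sums of the $2n\times2n$ matrices
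\begin{equation}\label{gen}
\big[z^k\bar z^l\xi_i\bar\xi_j\big]_{(k,i),(l,j)},\qquad z\in\C,\ \xi\in\C^n,
\end{equation}
where $k,l\in\{0,1\}$ and $1\le i,j\le n$. For $\ff\in\dom S^n$ put $G_S(\ff)=[\is{S^kf_i}{S^lf_j}]$. By diagonalization, $\mathscr C_n$ is precisely the set of matrices $G_N(\boldsymbol g)$, where $N$ is a normal operator on a finite dimensional space.

\begin{lem}\label{dual}
Let $\ff\in\dom S^n$. Then $Q_S[\ff]\ge0$ for all $Q\in\mathscr Q_n$ if and only if $G_S(\ff)\in\overline{\mathscr C_n}$. In this case there are a finite dimensional Hilbert space $\kk\oplus\kk'$, which contains $\lin\{f_i,Sf_i\colon 1\le i\le n\}$ isometrically, and a normal operator $N$ on $\kk$ such that
\begin{equation}\label{local}
f_i\in\kk,\quad Sf_i-Nf_i\in\kk',\qquad i=1,\dots,n.
\end{equation}
If $G_S(\ff)\in\mathscr C_n$, then one can take $\kk'=\{0\}$.
\end{lem}
\begin{proof}
Formula \eqref{Nn}, with arbitrary $A=A^*$, $B$, $C=C^*$, gives the general real linear functional of the Hermitian matrix $G_S(\ff)$. Its value at \eqref{gen} is $\is{Q(z)\xi}\xi$. So $\mathscr Q_n$ is the dual cone of $\mathscr C_n$, and the bipolar theorem gives the first claim.

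The finite sums of the matrices $[\zeta_k\bar\zeta_l\xi_i\bar\xi_j]$, with $\zeta\in\C^2$ and $\xi\in\C^n$, form a closed cone, because those of trace one form the convex hull of a compact set. Hence $G_S(\ff)$ is such a sum, with terms given by pairs $(\zeta^r,\xi^r)$. We may assume that each $\zeta^r$ is either $(1,z_r)$ or $(0,1)$. The map $S^kf_i\mapsto(\zeta^r_k\xi^r_i)_r$ extends to an isometry. Let $\kk$ and $\kk'$ be spanned by the coordinates of the first and of the second kind, respectively, and let $N=\mathrm{diag}(z_r)$.
\end{proof}

Let $\tcal$ be a directed tree with vertex set $V$. We denote by $\Chi(u)$ the set of children of $u$, by $V^\circ$ the set of vertices other than the root (if there is one), and by $\paa(v)$ the parent of $v\in V^\circ$. The \emph{weighted shift} $\slam$ with weights $\{\lambda_v\}_{v\in V^\circ}$ acts in $\ell^2(V)$, on its maximal domain, by $(\slam f)(v)=\lambda_vf(\paa(v))$, the value at the root being $0$. Let $\{e_u\}_{u\in V}$ be the standard basis, let $\mathscr E_V$ be its linear span, and put $\zeta_u^2=\sum_{v\in\Chi(u)}|\lambda_v|^2$. The next facts are taken from \cite[Proposition 3.1.3]{Mem} and \cite[(3.1)]{JJS}.

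\begin{pro}\label{tree}
The operator $\slam$ is densely defined if and only if $\zeta_u<\infty$ for all $u\in V$. If this is so, then
\begin{enumerate}
\item[(i)] $\mathscr E_V$ is a core of $\slam$, and $\slam e_u=\sum_{v\in\Chi(u)}\lambda_ve_v$ for $u\in V$,
\item[(ii)] $\dom{\slam^2}=\{0\}$ provided that $\sum_{v\in\Chi(u)}|\lambda_v|^2\zeta_v^2=\infty$ for all $u\in V$.
\end{enumerate}
\end{pro}

\section{Subnormal operators with arbitrary domains}
The difficulty in passing from finite dimensional approximations to a normal extension is that part of the second moment of the approximating spectral measures might escape to infinity. With an invariant domain, higher moments rule this out. The proof below shows that the density of the domain already does so.

\begin{thm}\label{main}
For a densely defined operator $S$ in $\hh$, the following assertions are equivalent\/{\em:}
\begin{enumerate}
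\item[(i)] $S$ is subnormal,
\item[(ii)] for every finite dimensional subspace $E$ of $\dom S$ there exists a bounded normal operator $N$ of finite rank on $\hh$ such that $N|_E=S|_E$,
\item[(iii)] $S$ satisfies \NN n for every $n\ge1$.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii) If $\dim\hh<\infty$, then $S$ is normal. So let $\dim\hh=\infty$. Take a basis $\ff=(f_1,\dots,f_n)$ of $E$ and the spectral measure $F$ of a normal extension of $S$. Put $\mu=\sum_i\is{F(\cdot)f_i}{f_i}$, and let $D_{ij}$ be the density of $\is{F(\cdot)f_i}{f_j}$ with respect to $\mu$. Then $[D_{ij}(z)]\ge0$ almost everywhere, so
\[
G_S(\ff)=\int_\C\big[z^k\bar z^lD_{ij}(z)\big]\,d\mu(z)
\]
is the integral of a function with values in $\mathscr C_n$. In finite dimensions, the integral of a function with values in a convex cone belongs to the cone itself. (If it is not in the relative interior, a supporting functional vanishes on almost all values, and one argues by induction on the dimension.) Thus Lemma \ref{dual} applies with $\kk'=\{0\}$. Since $\dim\hh=\infty$, we can realize $\kk$ as a subspace of $\hh$ containing $E+SE$. Extend $N$ by zero.

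(ii)$\Rightarrow$(iii) Every $G_S(\ff)$ is in $\mathscr C_n$, so Lemma \ref{dual} applies.

(iii)$\Rightarrow$(i) Consider the naturally directed set of pairs $\omega=(E,\varepsilon)$, where $E\subseteq\dom S$ is a finite dimensional subspace and $\varepsilon>0$. Lemma \ref{dual}, applied to an orthonormal basis of $E$, gives a normal operator $N_\omega$ on a finite dimensional space $\kk_\omega$ and a linear map $J_\omega\colon E\to\kk_\omega$ such that
\begin{equation}\label{approx}
\big|\is{N_\omega^kJ_\omega f}{N_\omega^lJ_\omega g}-\is{S^kf}{S^lg}\big|\le\varepsilon\|f\|\|g\|,\qquad f,g\in E,\ k,l\in\{0,1\}.
\end{equation}
Below, $\lim_\omega$ is the limit along a fixed ultrafilter containing all tails of the directed set. Let $\widehat\C=\C\cup\{\infty\}$. By \eqref{approx} with $k=l=0$, the formula
\[
\is{\varPhi(\varphi)f}g=\lim_\omega\is{\varphi(N_\omega)J_\omega f}{J_\omega g},\qquad f,g\in\dom S,
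\]
defines a unital positive map $\varPhi$ from $C(\widehat\C)$ to the bounded operators on $\hh$. By Naimark's dilation theorem there is a spectral measure $F$ on $\widehat\C$, acting in some $\kk\supseteq\hh$, such that $\varPhi(\varphi)$ is the compression of $\int\varphi\,dF$ to $\hh$.

Let $f\in\dom S$. Taking $\varphi=\min\{|z|^2,r\}$, using \eqref{approx} and letting $r\to\infty$, we get
\begin{equation}\label{fatou}
\int_{\widehat\C}|z|^2\is{F(dz)f}f\le\|Sf\|^2.
\end{equation}
In particular, $F(\{\infty\})$ vanishes on $\dom S$ and hence on $\hh$. So we may replace $\kk$ by $F(\C)\kk$. Then $N=\int_\C z\,F(dz)$ is normal, $\dom S\subseteq\dom N$ and $\|Nf\|\le\|Sf\|$.

Let $\chi_r\colon\C\to[0,1]$ be continuous, compactly supported and equal to $1$ for $|z|\le r$. Since $1-\chi_r(z)\le|z|/r$, we have
\[
\big|\is{N_\omega J_\omega f}{(1-\chi_r)(N_\omega)J_\omega g}\big|\le r^{-1}\|N_\omega J_\omega f\|\,\|N_\omega J_\omega g\|.
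\]
Passing to the limit gives
\begin{equation}\label{first}
\big|\is{Sf}g-\is{\varPhi(z\chi_r)f}g\big|\le r^{-1}\|Sf\|\,\|Sg\|,\qquad f,g\in\dom S.
\end{equation}
Letting $r\to\infty$, we obtain $\is{Sf}g=\is{Nf}g$. As $\dom S$ is dense, $Sf$ is the orthogonal projection of $Nf$ onto $\hh$. Therefore, by \eqref{fatou},
\[
\|Nf-Sf\|^2=\|Nf\|^2-\|Sf\|^2\le0,
\]
which means that $S\subseteq N$.
\end{proof}

The same method handles several operators and locates the spectrum of the extension. No commutativity is assumed below, and the products $S_kS_l$ may have trivial domain. By contrast, Halmos positivity of an unbounded pair does not even force commutativity on an invariant domain \cite{SS}.

\begin{thm}\label{tuple}
Let $S_1,\dots,S_d$ be operators in $\hh$ with a common dense domain $\mathcal D$, and let $K\subseteq\C^d$ be closed and nonempty. Put $S_0=I$ and $z_0=1$. The following assertions are equivalent\/{\em:}
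\begin{enumerate}
\item[(i)] there is a spectral measure $F$ on $K$, acting in some $\kk\supseteq\hh$, such that $S_k\subseteq\int_Kz_k\,F(dz)$ for $k=1,\dots,d$,
\item[(ii)] $\sum_{k,l=0}^d\is{W_{lk}S_k\ff}{S_l\ff}\ge0$ whenever $n\ge1$, $\ff\in\mathcal D^n$, and the matrices $W_{lk}=W_{kl}^*\in M_n$ satisfy $\sum_{k,l=0}^dz_k\bar z_lW_{lk}\ge0$ for all $z\in K$.
\end{enumerate}
\end{thm}
\begin{proof}
As in Lemma \ref{dual}, (ii) says that each matrix $[\is{S_kf_i}{S_lf_j}]$ lies in the closed convex cone generated by the matrices $[z_k\bar z_l\xi_i\bar\xi_j]$ with $z\in K$. The spectral theorem shows that (i) implies this.

Conversely, (ii) yields the analogue of \eqref{approx} for $d$-tuples of diagonal matrices with joint eigenvalues in $K$. Define $\varPhi$ and $F$ as before, on $K\cup\{\infty\}$. Then \eqref{fatou} holds with $|z|^2=\sum_{k\ge1}|z_k|^2$ and with $\sum_{k\ge1}\|S_kf\|^2$ in place of $\|Sf\|^2$. With the same substitution on its right-hand side, \eqref{first} holds for $S_k$ and $z_k\chi_r$. So $S_kf$ is the projection of $N_kf$ onto $\hh$, where $N_k=\int_Kz_k\,F(dz)$, and
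\[
\sum_{k\ge1}\|N_kf-S_kf\|^2=\sum_{k\ge1}\big(\|N_kf\|^2-\|S_kf\|^2\big)\le0.\qedhere
\]
\end{proof}

For $K=\mathbb R^d$, this describes the tuples of symmetric operators that have strongly commuting selfadjoint extensions in a larger space. The next corollary removes $C^\infty$-vectors from the approximation theorem \cite[Theorem 3.1.2]{BJJS1}.

\begin{cor}
Let $S$ be densely defined and let $\mathcal X\subseteq\dom S$ span a core of $S$. Suppose there are a net of subnormal operators $S_\omega$ and vectors $x_\omega\in\dom{S_\omega}$, $x\in\mathcal X$, such that $\is{S_\omega^kx_\omega}{S_\omega^ly_\omega}\to\is{S^kx}{S^ly}$ for all $x,y\in\mathcal X$ and $k,l\in\{0,1\}$. Then $S$ is subnormal.
\end{cor}
\begin{proof}
The inequalities \eqref{Nn} pass to the limit for tuples from $\mathcal X$. They extend to tuples from $\lin\mathcal X$, because
\begin{equation}\label{conj}
Q_S[M\ff]=(M^*QM)_S[\ff]
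\end{equation}
for every rectangular matrix $M$ of the appropriate size. Now apply Theorem \ref{main}.
\end{proof}

\begin{cor}\label{weights}
A densely defined weighted shift $\slam$ on a directed tree is subnormal if and only if
\[
\sum_{u\in W}\big(A_{uu}+\zeta_u^2C_{uu}\big)+2\re\sum_{u\in W}\ \sum_{v\in W\cap\Chi(u)}\lambda_vB_{vu}\ge0
\]
for every finite set $W\subseteq V$ and all matrices $A=A^*$, $B$, $C=C^*$ indexed by $W$ for which \eqref{Q} is positive semidefinite on $\C$.
\end{cor}
\begin{proof}
This is \eqref{Nn} for $\ff=(e_u)_{u\in W}$. Use \eqref{conj}, Proposition \ref{tree}(i) and Theorem \ref{main}.
\end{proof}

\section{Hyponormal operators and the conditions \NN2 and \NN3}
Every operator satisfies \NN1, by the Cauchy--Schwarz inequality. We now identify the next two conditions. We use Woronowicz's theorem \cite{Wor}, which says that every positive linear map from $M_2$ to $M_3$ has the form $X\mapsto\sum_iU_i^*XU_i+\sum_iW_i^*X^{\mathsf T}W_i$. Assertion (iv) below should be compared with Theorem \ref{main}(ii).

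\begin{thm}\label{hypo}
For a densely defined operator $S$ in $\hh$, the following assertions are equivalent\/{\em:}
\begin{enumerate}
\item[(i)] $S$ is hyponormal,
\item[(ii)] $S$ satisfies \NN2,
\item[(iii)] $S$ satisfies \NN3,
\item[(iv)] for every finite dimensional subspace $E\subseteq\dom S$ and every $\varepsilon>0$ there is a formally normal operator $N$, in a Hilbert space containing $E+SE$, such that $\dom N$ contains $E$ and is invariant for $N$ and $N^*$, and $\|Nf-Sf\|\le\varepsilon\|f\|$ for $f\in E$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $Q(z)=R(z)^*R(z)$ with $R(z)$ rectangular. If $R(z)=R_0+zR_1$, then $Q_S[\ff]=\|R_0\ff+R_1S\ff\|^2$. If $R(z)=R_0+\bar zR_1$, then
\begin{equation}\label{anti}
Q_S[\ff]=\|R_0\ff\|^2+2\re\is{SR_0\ff}{R_1\ff}+\|SR_1\ff\|^2.
\end{equation}
Call $Q$ \emph{decomposable} if it is a sum of functions of these two kinds. By \eqref{hyp}, $Q_S[\ff]\ge0$ if $S$ is hyponormal and $Q$ is decomposable.

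(i)$\Rightarrow$(iii) Each $Q\in\mathscr Q_3$ has the form $Q(z)=\varPsi(xx^*)$, where $x=(1,z)^{\mathsf T}$ and $\varPsi\colon M_2\to M_3$ is a positive linear map. By Woronowicz's theorem, $Q$ is decomposable.

(iii)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(i) Apply \eqref{anti} to $R(z)=(1,\bar z)$ and $\ff=(cf,g)$. Letting $c$ vary over $\C$ gives \eqref{hyp}.

(iv)$\Rightarrow$(i) Inequality \eqref{hyp} holds for $N$. Let $\varepsilon\to0$.

(i)$\Rightarrow$(iv) We use a separation argument of the type introduced for moment problems in \cite{BCJ}. Let $\ff=(f_1,\dots,f_n)$ be an orthonormal basis of $E$. Let $\mathcal A_0$ be the real space of all functions \eqref{Q}, positive or not. For $d\ge1$, let $\mathcal A_d$ be the space of Hermitian $M_n$-valued polynomials in $z,\bar z$ of degree at most $2d$. Let $\varSigma$ be the cone of all $R^*R$, where $R$ is a matrix polynomial in $z,\bar z$ with $n$ columns. Taking traces shows that $\deg R^*R=2\deg R$.

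Define $L(Q)=Q_S[\ff]+\varepsilon^2\tr C$ on $\mathcal A_0$. We claim that $L(Q)>0$ for each nonzero $Q\in\varSigma\cap\mathcal A_0$. Write $Q=R^*R$ with $R=R_0+zR_1+\bar zR_2$. The coefficient of $z^2$ gives $R_2^*R_1=0$. Splitting $R$ along the range of $R_1$ and its orthogonal complement, we see that $Q$ is decomposable. So $L(Q)\ge\varepsilon^2\tr C$, where $C\ge0$. If $C=0$, then $B=0$ and $L(Q)=\tr A>0$. This proves the claim.

Suppose that $L$ is defined on $\mathcal A_{d-1}$ and is positive on $(\varSigma\cap\mathcal A_{d-1})\setminus\{0\}$. The cone $\varSigma\cap\mathcal A_d$ is generated by the convex hull of the functions $r^*r$, where $r$ is a row of degree at most $d$ with $\int_{|z|<1}\|r\|^2=1$. This convex hull is compact and misses $\ker L$. Hence some functional on $\mathcal A_d$ is positive on it and vanishes on $\ker L$, and a positive multiple of this functional extends $L$.

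By induction and complexification, $L$ extends to all matrix polynomials and is positive on $\varSigma\setminus\{0\}$. Then $\is r{r'}=L(r'^*r)$ is an inner product on the polynomial rows of length $n$. Multiplication by $z$ on these rows is a formally normal operator $N$ in the completion, and $N^*$ acts on them as multiplication by $\bar z$. If $r_1,\dots,r_n$ are the constant coordinate rows, then $r_i\mapsto f_i\oplus0$, $Nr_i\mapsto Sf_i\oplus\varepsilon f_i$ defines an isometry into $(E+SE)\oplus E$. Use it as an identification, and adjoin the orthogonal complement of its range, with $N=0$ there. This gives (iv).
\end{proof}

\section{Weighted shifts satisfying \NN n but not \NN{n+1}}\label{s5}
To verify \NN n for an operator that is not subnormal, we must control all $Q\in\mathscr Q_n$ and all $n$-tuples of vectors at once. This is done by two lemmas whose estimates do not depend on either.

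For $t>0$, let $\sigma_t$ be the normalized arc length on the circle $|z|^2=t$. For a matrix polynomial $p$ in $z$, put $p^\sharp(w)=p(\bar w)^*$. To $Q\in\mathscr Q_n$ and an $n\times m$ matrix polynomial $p$ we attach the $M_m$-valued polynomial
\begin{equation}\label{P}
P(z,w)=p^\sharp(w)(A+zB+wB^*+zwC)\,p(z).
\end{equation}
Note that $P(z,\bar z)\ge0$. Put $h_j(P,t)=\int P_{jj}(z,\bar z)\,d\sigma_t(z)$.

\begin{lem}\label{FR}
Let $P$ be as in \eqref{P}. For every $t>0$ there is $X_t\in M_n$ such that, for all $i,j$ and all $z,w$ with $|z|^2,|w|^2<t$,
\[
\big|P_{ij}(z,w)-(t-zw)\big(p^\sharp(w)X_tp(z)\big)_{ij}\big|^2\le\frac{t^2\,h_i(P,t)\,h_j(P,t)}{(t-|z|^2)(t-|w|^2)}.
\]
\end{lem}
\begin{proof}
On the circle $|z|^2=t$, the function $Q$ is a positive semidefinite trigonometric polynomial of degree at most one. By the matrix Fej\'er--Riesz theorem \cite{Ros}, it equals $F(z)^*F(z)$ there, for some $F(z)=F_0+zF_1$. Thus $B=F_0^*F_1$ and $A+tC=F_0^*F_0+tF_1^*F_1$. With $X_t=F_1^*F_1-C$ and $G=Fp$, this gives
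\[
P(z,w)=G^\sharp(w)G(z)+(t-zw)\,p^\sharp(w)X_tp(z).
\]
The $j$th column $G_j$ of $G$ satisfies $\int\|G_j\|^2d\sigma_t=h_j(P,t)$. The Cauchy--Schwarz inequality, applied to its Taylor series, yields $\|G_j(z)\|^2\le t\,h_j(P,t)/(t-|z|^2)$. The claim follows.
\end{proof}

\begin{lem}\label{interior}
For every $n\ge1$ and $\rho>0$ there are a finite set $Y\subseteq[4\rho,5\rho]$ and a constant $\kappa$ such that every $P$ of the form \eqref{P} satisfies
\[
|P_{ij}(z,w)|\le\kappa\|P\|_Y\quad\text{for }|z|^2,|w|^2\le\rho,\qquad\text{where }\ \|P\|_Y:=\sum_{\tau\in Y}\sum_{l=1}^mh_l(P,\tau).
\]
\end{lem}
\begin{proof}
Let $\nu=n^2+1$, and let $Y$ consist of any $\nu$ distinct points $\tau_1,\dots,\tau_\nu$ of $[4\rho,5\rho]$. Put $\rho_k=(1+k/\nu)\rho$ for $k=1,\dots,\nu$. The Cauchy matrix $[1/(\tau_l-s_k)]_{k,l=1}^\nu$ is invertible whenever $|s_k|=\rho_k$ for all $k$. By compactness, its least singular value is then at least some $\delta>0$ independent of the $s_k$.

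Let $M$ be the maximum of $|P_{ij}|$ for $|z|^2,|w|^2\le\rho$. By the maximum principle there are points with $|z_k|^2=|w_k|^2=\rho_k$ and $|P_{ij}(z_k,w_k)|\ge M$. Hence the least singular value of
\[
\Big[\frac{P_{ij}(z_k,w_k)}{\tau_l-z_kw_k}\Big]_{k,l=1}^\nu
\]
is at least $\delta M$. By Lemma \ref{FR}, the entries of this matrix differ by at most $\|P\|_Y/\rho$ from those of $\big[(p^\sharp(w_k)X_{\tau_l}p(z_k))_{ij}\big]_{k,l}$. The latter matrix is singular, since the $n^2+1$ matrices $X_{\tau_l}$ are linearly dependent. Therefore $\delta M\le\nu\|P\|_Y/\rho$.
\end{proof}

\begin{thm}\label{strict}
For every $n\ge3$ there is a bounded weighted shift $T$ with positive weights, on a rooted, leafless and locally finite directed tree with at most one branching vertex, such that $T$ satisfies \NN n, while $T|_{\mathscr E_V}$ does not satisfy \NN{n+1}.
\end{thm}
\begin{proof}
Write $n=2b-1$ or $n=2b$, where $b\ge2$.

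\emph{Step 1. The data.} We choose real polynomials $q_1,\dots,q_m$ with $q_j(0)=1$, and pairwise disjoint sets $Z_j$ of positive zeros of $q_j$.

If $n=2b-1$, take $m=1$, $Z_1=\{1,\dots,b\}$ and $q_1(t)=\prod_{k=1}^b(1-t/k)$.

Let $n=2b$. For small $c>0$, the equation $y^{b-1}(1-y)=c$ has two solutions $y,y'\in(0,1)$, with $y\sim c^{1/(b-1)}$ and $1-y'\sim c$ as $c\to0$. Their reciprocals are zeros of $1-t+ct^b$. As $c$ varies, the vectors $(y^a-y'^a)_{a=1}^{b-1}$ span $\C^{b-1}$. Indeed, suppose that $r$ is a polynomial of degree less than $b$ with $r(0)=0$ and $r(y)=r(y')$ for all small $c$. Then $r(1)=0$, so $r(y)=O(c)$. Thus $r$ is divisible by $y^{b-1}(1-y)$, and $r=0$. We can therefore take $m=b$ and distinct numbers $c_1,\dots,c_m>0$ such that $q_j(t)=1-t+c_jt^b$ has a pair of distinct positive zeros $Z_j=\{t_j,t_j'\}$ and
\begin{equation}\label{rank}
\mathrm{rank}\,\big[t_j^{-a}-t_j'^{-a}\big]_{1\le j\le m,\ 1\le a\le b-1}=b-1.
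\end{equation}
The pairs are disjoint, since a zero of $q_j$ determines $c_j$.

In both cases put $Z=\bigcup_jZ_j$, and define $j(t)$ by $t\in Z_{j(t)}$. Fix $\rho>\max Z$, take $Y$ and $\kappa$ from Lemma \ref{interior}, and fix
\begin{equation}\label{beta}
\beta>\sum_{\tau\in Y}\sum_{j=1}^mq_j(\tau)^2.
\end{equation}
Let $\mm$ be the space of rows $f=(f^1,\dots,f^m)$ of polynomials in $z$ that are all congruent to each other modulo $z^b$. In Steps 2--4 we prove that
\begin{enumerate}
\item[($\dag$)] there is $\alpha>0$ such that, for every $P$ as in \eqref{P} with $Q\in\mathscr Q_n$ and with the rows of $p$ in $\mm$,
\[
L(P):=\|P\|_Y+\alpha\sum_{t\in Z}h_{j(t)}(P,t)-\beta P_{11}(0,0)\ge\tfrac12\|P\|_Y.
\]
\end{enumerate}

\emph{Step 2. A limit kernel.} Suppose that ($\dag$) fails for $\alpha=k$, with $P=P_k$ and $p=p_k$, for each $k=1,2,\dots$. Then $P_k(0,0)\ne0$, so by Lemma \ref{interior} we may normalize $\|P_k\|_Y=1$. It follows that
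\[
\frac1{2\beta}\le(P_k)_{11}(0,0)\le\kappa,\qquad\sum_{t\in Z}h_{j(t)}(P_k,t)\le\frac{\beta\kappa}k.
\]
Let $\varDelta=\{z\colon|z|^2<\rho\}$. By Lemma \ref{interior} and Montel's theorem, a subsequence of $\{P_k\}$ converges locally uniformly on $\varDelta^2$ to a holomorphic function $P$ with $P(z,\bar z)\ge0$. By the definition of $\mm$, the columns $P_{\bullet j}(z,w)$ are congruent to each other modulo $z^b$, and the rows of $P(z,0)$ coincide. Put $\pi(w)=P_{\bullet1}(0,w)$. All coordinates of $\pi(0)$ equal $P_{11}(0,0)>0$.

Let $t\in Z$ and $j=j(t)$. The nonnegative function $P_{jj}(z,\bar z)$ vanishes on the circle $|z|^2=t$, and hence so does its gradient. By positivity, the $j$th row and the $j$th column of $P(z,\bar z)$ vanish there too. By the identity theorem, this row, this column and $\partial P_{jj}/\partial w$ vanish on the annulus $\{(z,w)\in\varDelta^2\colon zw=t\}$. So
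\[
K_t(z,w)=\frac{P_{\bullet j(t)}(z,w)}{t-zw}
\]
is holomorphic on $\varDelta^2$, and for all $t,\tau\in Z$, equal or not,
\begin{equation}\label{vanish}
\text{the $j(\tau)$th coordinate of $K_t(z,w)$ vanishes when $zw=\tau$.}
\end{equation}

Let $\ee$ be the linear span of the functions $K_t(z,\cdot)\colon\varDelta\to\C^m$, where $t\in Z$ and $z\in\varDelta$. We claim that
\begin{equation}\label{dim}
\dim\ee\le n.
\end{equation}
For $t\in Z$ we have $h_i(P_k,t)\le\kappa$ and $h_{j(t)}(P_k,t)\to0$. So, by Lemma \ref{FR}, for $|z|^2,|w|^2<\min Z$ the vector $K_t(z,w)$ is the limit of the $j(t)$th columns of $p_k^\sharp(w)X_{k,t}p_k(z)$, for some $X_{k,t}\in M_n$. As functions of $w$, all these columns lie in the span of the $n$ columns of $p_k^\sharp$. Consider the matrix whose $((i,w),(t,z))$ entry is the $i$th coordinate of $K_t(z,w)$. We have shown that its minors of order $n+1$ vanish when all the points $z,w$ involved are near $0$. By the identity theorem they vanish identically, which gives \eqref{dim}.

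\emph{Step 3. The case $n=2b-1$.} For fixed $w$ we have
\begin{equation}\label{expand}
K_t(z,w)\equiv P_{\bullet1}(z,w)\sum_{a=0}^{b-1}t^{-a-1}(zw)^a\pmod{z^b}.
\end{equation}
Since $Z$ has at least $b$ points, for each $a<b$ there is a linear combination $H_a$ of the $K_t$ with $H_a\equiv(zw)^aP_{\bullet1}\pmod{z^b}$. Then $z^{-a}H_a(z,w)$ is holomorphic and equals $w^a\pi(w)$ at $z=0$. These $b$ functions of $w$ are linearly independent. Hence $\ee$ contains the $b$-dimensional space $\mathcal U=\lin\{w^a\pi\colon0\le a<b\}$, and
\[
\mathcal V_z=\lin\{K_t(z,\cdot)\colon t\in Z\}\subseteq\ee
\]
has dimension at least $b$ for all $z\in\varDelta$ outside a discrete set.

For $|x|<\sqrt\rho/\max Z$ define $\ev_x\colon\ee\to\C^Z$ by
\[
\ev_x(u)=\big(u_{j(\tau)}(\tau x)\big)_{\tau\in Z}.
\]
Let $z$ lie in the nonempty annulus $\max Z/\sqrt\rho<|z|<\sqrt\rho$. By \eqref{vanish}, $\ev_{1/z}$ vanishes on $\mathcal V_z$. Outside a discrete set of $z$, all coordinates of $\ev_{1/z}(\pi)$ are nonzero, and then $\ev_{1/z}$ is injective on $\mathcal U$. So there is a nonempty open subset $\varOmega$ of the annulus such that
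\begin{equation}\label{direct}
\mathcal U\cap\mathcal V_z=\{0\}\quad\text{and}\quad\dim\mathcal V_z\ge b,\qquad z\in\varOmega.
\end{equation}
Thus $\dim\ee\ge2b$. If $n=2b-1$, this contradicts \eqref{dim}.

\emph{Step 4. The case $n=2b$.} Now \eqref{dim} and \eqref{direct} give $\ee=\mathcal U\dotplus\mathcal V_z$ and $\dim\mathcal V_z=b$ for $z\in\varOmega$. So $\ev_x$ has rank at most $b$ for $x$ in an open set, and hence for all $x$.

Let $\mathcal W_z$ be spanned by the functions
\[
K_{t_j}(z,w)-K_{t_j'}(z,w)=\frac{(t_j'-t_j)P_{\bullet j}(z,w)}{(t_j-zw)(t_j'-zw)},\qquad j=1,\dots,m,
\]
of the variable $w$. Multiplying the $j$th of them by $t_j'-zw$ gives $(t_j'-t_j)K_{t_j}$. Hence $\mathcal W_z$ and $w\mathcal W_z$ are contained in $\mathcal V_z$ for $z\ne0$. By \eqref{rank} and \eqref{expand}, for each $a<b-1$ some linear combination of the differences $K_{t_j}-K_{t_j'}$ is congruent to $(zw)^aP_{\bullet1}$ modulo $z^{b-1}$. As in Step 3, it follows that $\dim\mathcal W_z\ge b-1$ outside a discrete set. Fix such a $z\in\varOmega$.

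The space $\mathcal W_z$ has codimension at most one in $\mathcal V_z$, and $w\mathcal W_z\subseteq\mathcal V_z$. So each of the successive requirements $v\in\mathcal W_z$, $wv\in\mathcal W_z,\dots,w^{b-2}v\in\mathcal W_z$ imposes at most one linear condition on $v\in\mathcal V_z$. Hence there is $v\ne0$ with $w^av\in\mathcal V_z$ for $0\le a<b$. The coordinates of $v(0)$ are equal, so subtracting a multiple of $\pi$ from $v$ gives a function $u$ with $u(0)=0$. We have $u\ne0$ by \eqref{direct}, and $w^au\in\ee$ for $0\le a<b$.

Write $u(w)=w^k\gamma+O(w^{k+1})$, where $k\ge1$ and $\gamma\in\C^m\setminus\{0\}$. Define $\psi(\tau)=\tau^k\gamma_{j(\tau)}$ for $\tau\in Z$. As $x\to0$,
\[
x^{-a}\ev_x(w^a\pi)\to P_{11}(0,0)\,(\tau^a)_{\tau\in Z},\qquad x^{-a-k}\ev_x(w^au)\to(\tau^a\psi(\tau))_{\tau\in Z}.
\]
Since $\ev_x$ has rank at most $b$, these limits, for $0\le a<b$, span a space of dimension at most $b$. So each of $\psi,\tau\psi,\dots,\tau^{b-1}\psi$ agrees on $Z$ with a polynomial of degree less than $b$. If the polynomial representing $\psi$ had degree $e\ge1$, then $\tau^{b-e}\psi$ would also be represented by a polynomial of degree exactly $b$. This is impossible, as $Z$ has $2b>b$ points. So $\psi$ is a nonzero constant. But then $t_1^k=t_1'^k$, a contradiction. This proves ($\dag$).

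\emph{Step 5. The operator.} With $\alpha$ as in ($\dag$), define a Hermitian form on $\mm$ by
\[
\|f\|^2=\sum_{\tau\in Y}\sum_{j=1}^m\int|f^j|^2d\sigma_\tau+\alpha\sum_{t\in Z}\int|f^{j(t)}|^2d\sigma_t-\beta|f^1(0)|^2.
\]
By ($\dag$), applied to $Q=I$ and to $p$ with the single nonzero row $f$, this is at least half of its first term. It is also at most a constant times that term, because circular means of $|f^j|^2$ increase with the radius. So the form is positive definite, and multiplication by $z$ extends to a bounded operator $T$ on the completion of $\mm$. If $p$ is the matrix whose rows are the entries of $\ff\in\mm^n$, then $Q_T[\ff]=L(P)\ge0$. Thus $T$ satisfies \NN n.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the coordinate rows and let $\mathbf1=\sum_j\varepsilon_j$. The rows $z^k\mathbf1$, $k<b$, and $z^k\varepsilon_j$, $k\ge b$, form an orthogonal basis of $\mm$. Label by them the vertices of the tree that consists of a trunk with $b$ vertices followed by $m$ infinite branches. Then $T$ maps each basis vector to the sum of its children. After normalizing the basis, $T$ becomes a weighted shift with positive weights, and $\mm$ becomes $\mathscr E_V$.

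\emph{Step 6. Failure of \NN{n+1}.} Suppose that $T|_\mm$ satisfies \NN{n+1}, and let $f=\mathbf1$.

If $n=2b-1$, write $q_1(t)^2=\sum_{k=0}^{2b}a_kt^k$ and put $\varTheta=\sum_ka_k\|T^kf\|^2$. Apply Lemma \ref{dual} to the $n+1$ vectors $f,Tf,\dots,T^{2b-1}f$. By \eqref{local}, $T^kf=N^kf$ for $k<2b$, and $T^{2b}f=N^{2b}f+f'$ with $f'\in\kk'$. Hence
\[
\varTheta=\|q_1(N^*N)f\|^2+a_{2b}\|f'\|^2\ge0.
\]

If $n=2b$, let $g=z^b(c_1,\dots,c_m)\in\mm$ and put
\[
\varTheta=\|f\|^2-2\|Tf\|^2+\|T^2f\|^2+2\re\big(\is{T^bf}g-\is{T^{b+1}f}{Tg}\big)+\|T^bg\|^2.
\]
Apply Lemma \ref{dual} to the $n+1$ vectors $f,\dots,T^bf,g,\dots,T^{b-1}g$. These equal $f,\dots,N^bf,g,\dots,N^{b-1}g$, while $T^{b+1}f=N^{b+1}f+f'$ and $T^bg=N^bg+g'$ with $f',g'\in\kk'$. Since $b\ge2$, we get
\[
\varTheta=\|(I-N^*N)f+N^{*b}g\|^2+\|g'\|^2\ge0.
\]

In both cases, however, the definition of the norm gives
\[
\varTheta=\sum_{\tau\in Y}\sum_{j=1}^mq_j(\tau)^2+\alpha\sum_{t\in Z}q_{j(t)}(t)^2-\beta.
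\]
The middle term is zero, so $\varTheta<0$ by \eqref{beta}. This contradiction completes the proof.
\end{proof}

\section{Weighted shifts $\slam$ with $\dom{\slam^2}=\{0\}$}
By \cite[Theorem 3.1]{JJS}, a densely defined shift with nonzero weights and $\dom{\slam^2}=\{0\}$ can exist only on a tree in which every vertex has countably infinitely many children. We now transplant the examples of Theorem \ref{strict} to the rooted tree of this kind.

\begin{thm}\label{trivial}
Let $\tcal$ be a rooted directed tree such that $\Chi(u)$ is countably infinite for every $u\in V$, and let $n\ge3$. Then there is a hyponormal weighted shift $\slam$ on $\tcal$, with positive weights and with $\dom{\slam^2}=\{0\}$, which satisfies \NN n but not \NN{n+1}.
\end{thm}
\begin{proof}
Let $T_0$ be the shift from Theorem \ref{strict}. Identify its tree with a subtree $V_0\subseteq V$ that has the same root as $\tcal$, and let $\{g^0_v\}_{v\in V_0}$ be the orthogonal basis from Step 5.

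Denote by $|v|$ the distance from $v$ to the root, and enumerate $V=\{v_1,v_2,\dots\}$. For $j\ge1$ choose an infinite directed path $V_j$ which starts at the root and passes through $v_j$. Take a Hilbert space with an orthogonal basis $\{g^j_v\}_{v\in V_j}$ such that
\[
\|g^j_v\|^2=2^{j(|v|-|v_j|-1)},
\]
and let $T_j$ send each basis vector to the next one. Being a multiple of an isometry, $T_j$ is subnormal. Hence $T=\bigoplus_{j\ge0}T_j$ satisfies \NN n.

Put $g^j_v=0$ for $v\notin V_j$. Then $T_jg^j_u=\sum_{v\in\Chi(u)}g^j_v$ for all $j\ge0$ and $u\in V$. Moreover,
\begin{equation}\label{sum}
\sum_{j\ge1}\|g^j_u\|^2\le\sum_{j\ge1}\|T_jg^j_u\|^2=\sum_{j\ge1\colon u\in V_j}2^{j(|u|-|v_j|)}<\infty.
\end{equation}
Indeed, the $j$th term of the last sum is at most $2^{-j}$ unless $v_j$ is $u$ or one of its finitely many ancestors. For $\varepsilon>0$ put $g_v=g^0_v\oplus\bigoplus_{j\ge1}\varepsilon g^j_v$. These vectors are nonzero, pairwise orthogonal and in $\dom T$, and $Tg_u=\sum_{v\in\Chi(u)}g_v$.

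Set $\lambda_v=\|g_v\|/\|g_{\paa(v)}\|$. By \eqref{sum} and Proposition \ref{tree}, $\slam$ is densely defined, and the isometry $e_v\mapsto g_v/\|g_v\|$ identifies $\slam|_{\mathscr E_V}$ with a restriction of $T$. Since $\mathscr E_V$ is a core, $\slam$ satisfies \NN n. In particular, it is hyponormal by Theorem \ref{hypo}. Next, for every $u\in V$,
\[
\|g_u\|^2\sum_{v\in\Chi(u)}\lambda_v^2\zeta_v^2=\sum_{v\in\Chi(u)}\|Tg_v\|^2\ge\varepsilon^2\sum_{j\colon v_j\in\Chi(u)}\|T_jg^j_{v_j}\|^2=\infty,
\]
because each term of the last sum equals $1$. So $\dom{\slam^2}=\{0\}$ by Proposition \ref{tree}(ii).

Finally, $T_0$ violates one of the inequalities of \NN{n+1} on some finite linear combinations of the $g^0_v$. As $\varepsilon\to0$, \eqref{sum} gives $g_v\to g^0_v$ and $Tg_v\to T_0g^0_v$. Hence, for small $\varepsilon$, the same combinations of the $g_v$ violate the same inequality.
\end{proof}

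\begin{rem}
If the summand $T_0$ is omitted, the above construction gives a subnormal shift on $\tcal$ with $\dom{\slam^2}=\{0\}$. Such shifts were first obtained in \cite{BJJS3}. Thus on this single tree, within the class of \cite{JJS}, one finds subnormal operators as well as operators at each of the levels $n=3,4,5,\dots$ between hyponormality and subnormality. The proof of Theorem \ref{strict} uses the root, and we do not treat the rootless tree.
\end{rem}

\begin{rem}
Formally normal operators whose domains are invariant for them and for their adjoints satisfy the Halmos--Bram inequalities of all orders (see \cite{Sz}). By Theorem \ref{hypo}(iv), an inequality \eqref{Nn} that holds for all such operators holds for every hyponormal operator. Hence the Halmos--Bram inequalities imply no inequality \eqref{Nn} beyond those that follow from hyponormality. By Theorem \ref{strict} with $n=3$, they do not imply \NN4.
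\end{rem}

\begin{thebibliography}{99}
\bibitem{BCJ} C. Berg, J. P. R. Christensen, C. U. Jensen, A remark on the multidimensional moment problem, \emph{Math. Ann.} 243 (1979), 163--169.
\bibitem{Bis} E. Bishop, Spectral theory for operators on a Banach space, \emph{Trans. Amer. Math. Soc.} 86 (1957), 414--445.
\bibitem{Bram} J. Bram, Subnormal operators, \emph{Duke Math. J.} 22 (1955), 75--94.
\bibitem{BJJS1} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal weighted shifts on directed trees, arXiv:1105.3641.
\bibitem{BJJS2} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Unbounded subnormal composition operators in $L^2$-spaces, \emph{J. Funct. Anal.} 269 (2015); arXiv:1303.6486.
\bibitem{BJJS3} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Subnormal weighted shifts on directed trees whose $n$th powers have trivial domain, \emph{J. Math. Anal. Appl.} 435 (2016); arXiv:1409.8022.
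\bibitem{BJJS4} P. Budzy\'nski, Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, \emph{Unbounded weighted composition operators in $L^2$-spaces}, Lecture Notes in Math. 2209, Springer, 2018; arXiv:1310.3542.
\bibitem{CMW} M. Christandl, A. M\"uller-Hermes, M. M. Wolf, When do composed maps become entanglement breaking?, \emph{Ann. Henri Poincar\'e} 20 (2019); arXiv:1807.01266.
\bibitem{CSS} D. Cicho\'n, J. Stochel, F. H. Szafraniec, Extending positive definiteness, \emph{Trans. Amer. Math. Soc.} 363 (2011), 545--577.
\bibitem{Cur} R. E. Curto, Quadratically hyponormal weighted shifts, \emph{Integral Equations Operator Theory} 13 (1990), 49--66.
\bibitem{Foi} C. Foia\c s, D\'ecompositions en op\'erateurs et vecteurs propres. I, \emph{Rev. Roumaine Math. Pures Appl.} 7 (1962), 241--282.
\bibitem{HHH} M. Horodecki, P. Horodecki, R. Horodecki, Separability of mixed states: necessary and sufficient conditions, \emph{Phys. Lett. A} 223 (1996), 1--8.
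\bibitem{Mem} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, Weighted shifts on directed trees, \emph{Mem. Amer. Math. Soc.} 216 (2012), no. 1017.
\bibitem{JJS} Z. J. Jab{\l}o\'nski, I. B. Jung, J. Stochel, A hyponormal weighted shift on a directed tree whose square has trivial domain, \emph{Proc. Amer. Math. Soc.} 142 (2014), 3109--3116.
\bibitem{Ros} M. Rosenblum, Vectorial Toeplitz operators and the Fej\'er--Riesz theorem, \emph{J. Math. Anal. Appl.} 23 (1968), 139--147.
\bibitem{Sch} K. Schm\"udgen, A formally normal operator having no normal extension, \emph{Proc. Amer. Math. Soc.} 95 (1985), 503--504.
\bibitem{SS} J. Stochel, J. B. Stochel, Halmos positive definiteness without commutativity, arXiv:2612.00473.
\bibitem{Sz} F. H. Szafraniec, Normals, subnormals and an open question, arXiv:0906.5412.
\bibitem{Woe} H. J. Woerdeman, The separability problem and normal completions, \emph{Linear Algebra Appl.} 376 (2004), 85--95.
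\bibitem{Wor} S. L. Woronowicz, Positive maps of low dimensional matrix algebras, \emph{Rep. Math. Phys.} 10 (1976), 165--183.
\end{thebibliography}
\end{document}
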